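\documentclass[letterpaper]{amsart}

\usepackage{amssymb,bm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Stiff configurations with six or more layers]{Nonexistence of stiff spherical configurations with six or more layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-stiff configuration is a spherical $(2m-1)$-design lying on $m$ parallel hyperplanes.
Bannai, Kurihara and Nozaki (2025) determined the dimensions in which one exists for $m\leqslant 10$, and conjectured that there is none with $m\geqslant 6$ except on the circle.
We prove this conjecture.
It follows that in dimension at least three no spherical design of strength ten or more attains the Fazekas--Levenshtein bound on the covering radius, and no tight Euclidean design on two concentric spheres has odd strength thirteen or more.
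\end{abstract}

\maketitle

\section{Introduction}

Spherical designs were introduced by Delsarte, Goethals and Seidel \cite{DGS}.
They are closely tied to cometric association schemes, lattices and cubature formulas; see \cite{BB2009} for a survey.
Two universal inequalities constrain a design of given strength: the Fisher type bound on its size \cite{DGS}, and the bound of Fazekas and Levenshtein on its covering radius \cite{FL}.
The designs attaining the first are called \emph{tight}.
Those of odd strength $2m-1$ attaining the second are the $m$-\emph{stiff configurations} of Borodachov \cite{Borodachov}, which also arise in the search for universal minima of potentials.

Bannai and Damerell \cite{BD1,BD2} showed that, apart from the circle, tight designs have bounded strength.
The corresponding question for stiff configurations was taken up by Bannai, Kurihara and Nozaki \cite{BKN}.
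They found all the spheres $S^{d-1}$ which carry an $m$-stiff configuration for $m\leqslant 5$.
They proved nonexistence for $6\leqslant m\leqslant 10$, for each fixed $m\geqslant 6$ when $d$ is large, and for each fixed $d>10$ when $m$ is large, and they also treated $3\leqslant d\leqslant 120$.
These results give no bound on $m$ that is independent of $d$, but they led to the conjecture that $m\leqslant 5$ whenever $d\geqslant 3$.
Here we prove the conjecture by excluding every $m\geqslant 11$ in every dimension $d\geqslant 3$ (Theorem \ref{main}).

The plan resembles the argument by which Tanaka and Tanaka \cite{TT} excluded the exceptional imprimitive cometric schemes with six classes.
They solve a system of moment equations to express a count as a rational function of the roots of an explicit polynomial, and then locate the roots well enough to contradict the integrality of that count.
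Our counts are the sizes of the layers.
As $m$ is unbounded, we locate the roots $2$-adically and $3$-adically rather than on the real line.
The main step is to read the equilibrium equations of Stieltjes \cite[\S 6.7]{Szego} in the $2$-adic metric, where they leave room for at most five rational roots.

The paper is arranged as follows.
\S\S\ref{sec: designs}, \ref{sec: stiff} collect the background and state the results.
\S\ref{sec: k} computes the sizes of the layers.
\S\ref{sec: 2} uses the prime $2$ to bound $m$, and \S\ref{sec: 3} uses the prime $3$ to remove the case $m=11$.
The proofs are completed in \S\ref{sec: proof}.

\section{Spherical designs}\label{sec: designs}

Throughout, $d\geqslant 3$.
General references for this section are \cite{BB2009,DGS,Szego}.

A finite nonempty subset $X$ of the unit sphere $S^{d-1}\subset\mathbb{R}^d$ is a \emph{spherical} $t$-\emph{design} if every polynomial of degree at most $t$ has the same average over $X$ as over $S^{d-1}$.
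Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-x^2)^{(d-3)/2}\,dx$.
For a $t$-design $X$ and any $\bm{n}\in S^{d-1}$ we have
\begin{equation}\label{moments}
	\sum_{\bm{y}\in X}f(\bm{y}\cdot\bm{n})=|X|\int f\,d\mu \quad (f\in\mathbb{R}[x],\ \deg f\leqslant t).
\end{equation}

The orthogonal polynomials for $\mu$ are the \emph{Gegenbauer polynomials}.
Let $G=G_m\in\mathbb{Q}[x]$ be the monic one of degree $m$.
Its zeros are simple, lie in $(-1,1)$, and are symmetric about $0$.
It satisfies
\begin{equation}\label{ODE}
	(1-x^2)G''-(d-1)xG'+m(m+d-2)G=0.
\end{equation}

A $2m$-design has at least $\binom{d+m-1}{m}+\binom{d+m-2}{m-1}$ points, and is \emph{tight} if it has exactly this many.
By \cite{BD1}, there is no tight $2m$-design with $m\geqslant 3$.

Let $\xi_{2m-1}$ be the largest zero of $G_m$, and let $\xi_{2m}$ be the largest zero of the orthogonal polynomial of degree $m$ for $(1+x)\,d\mu$.
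The \emph{Fazekas--Levenshtein bound} \cite{FL} states that every $t$-design $X$ satisfies
\begin{equation}\label{FL bound}
	\min_{\bm{n}\in S^{d-1}}\ \max_{\bm{y}\in X}\ \bm{y}\cdot\bm{n}\geqslant\xi_t.
\end{equation}
The left-hand side is the cosine of the covering radius of $X$.

Finally, let $S_1,S_2$ be spheres of distinct positive radii centered at the origin of $\mathbb{R}^d$.
Let $Y\subset S_1\cup S_2$ be a finite set meeting both, with positive weights $w(\bm{y})$.
Give $S_i$ the uniform measure whose mass is the total weight of $Y\cap S_i$.
Then $(Y,w)$ is a \emph{Euclidean} $t$-\emph{design} if $\sum_{\bm{y}\in Y}w(\bm{y})f(\bm{y})=\int_{S_1\cup S_2}f$ for all polynomials $f$ of degree at most $t$.
Let $\mathcal{P}$ be the space of functions on $S_1\cup S_2$ spanned by the homogeneous polynomials of degrees $m,m-2,m-4,\dots$.
A Euclidean $(2m+1)$-design satisfies M\"oller's bound $|Y|\geqslant 2\dim\mathcal{P}$, and is \emph{tight} if equality holds.
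In that case $Y=-Y$ and $w(-\bm{y})=w(\bm{y})$; see \cite{BBHS}.

\section{Stiff configurations}\label{sec: stiff}

A subset of $S^{d-1}$ is $m$-\emph{stiff} if it is a $(2m-1)$-design and is contained in a union of $m$ parallel hyperplanes.
Its intersections with these hyperplanes are its \emph{layers}.
For small $m$ the existence problem has been solved.\footnote{In \cite{BKN} the dimensions in (ii) and (iii) are described by means of Pell equations. The conditions given here say that the quadratic \eqref{f} below has rational roots.}

\begin{thm}[\cite{BKN}]\label{small m}
Let $d\geqslant 3$ and $1\leqslant m\leqslant 10$.
Then $S^{d-1}$ contains an $m$-stiff configuration if and only if one of the following holds:
\begin{enumerate}
\item $m\leqslant 3$.
\item $m=4$ and $6(d+1)(d+2)$ is a square.
\item $m=5$ and $10(d+1)(d+4)$ is a square.
\end{enumerate}
\end{thm}

Our main result is

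\begin{thm}\label{main}
If $d\geqslant 3$ and $m\geqslant 11$, then $S^{d-1}$ contains no $m$-stiff configuration.
Consequently, \textup{(i)}--\textup{(iii)} in Theorem \textup{\ref{small m}} list all the pairs $(d,m)$ with $d\geqslant 3$ for which one exists.
\end{thm}

The proof of the first assertion does not use Theorem \ref{small m}.
We record two consequences.

\begin{cor}\label{covering}
If $d\geqslant 3$ and $t\geqslant 10$, then the inequality \eqref{FL bound} is strict for every $t$-design in $S^{d-1}$.
\end{cor}

\begin{cor}\label{Euclidean}
If $d\geqslant 3$ and $t\geqslant 13$ is odd, then there is no tight Euclidean $t$-design on two concentric spheres in $\mathbb{R}^d$.
\end{cor}

Corollary \ref{covering} is sharp, since $S^3$ contains a $5$-stiff configuration by Theorem \ref{small m}\,(iii).
For the designs in Corollary \ref{Euclidean}, Bannai and Bannai \cite{BB2014} had bounded $d$ in terms of $t$ for large $t$.

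\section{Discussions: $k_i$}\label{sec: k}

Let $X\subset S^{d-1}$ be $m$-stiff, and let $\bm{n}$ be a unit normal of the hyperplanes.
Write the hyperplanes as $\bm{y}\cdot\bm{n}=x_i$ $(1\leqslant i\leqslant m)$, and let $k_i$ be the size of the $i$th layer.
By \eqref{moments},
\begin{equation}\label{system}
	k_1x_1^j+k_2x_2^j+\dots+k_mx_m^j=|X|\int x^j\,d\mu \quad (0\leqslant j\leqslant 2m-1).
\end{equation}
Hence $\prod_i(x-x_i)$ is orthogonal to all polynomials of degree less than $m$, so it equals $G$.
Solving the first $m$ equations of \eqref{system}, we get
\begin{equation}\label{k}
	k_i=\frac{|X|}{\prod_{j\ne i}(x_i-x_j)}\int\frac{G(x)}{x-x_i}\,d\mu=\frac{c}{(1-x_i^2)\,G'(x_i)^2},
\end{equation}
where $c>0$ does not depend on $i$.
The second equality is the classical formula for the Christoffel numbers \cite[\S 15.3]{Szego}.

The next lemma is due to \cite{BKN}, and its idea goes back to \cite{BD1}.
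We give a short proof using Sonin's function \cite[\S 7.3]{Szego}.

\begin{lem}\label{rational}
Each $x_i^2$ is rational.
\end{lem}

\begin{proof}
Let $\varphi=(1-x^2)G'^2+m(m+d-2)G^2\in\mathbb{Q}[x]$.
Then $\varphi$ is even, and \eqref{ODE} gives $\varphi'=2(d-2)xG'^2$.
So $\varphi$ is strictly increasing for $x\geqslant 0$.

By \eqref{k} we have $\varphi(x_i)=c/k_i$, and hence $c\sum_i\varphi(x_i)^{-1}=|X|$.
This sum is symmetric in the zeros of $G$, so $c$ is rational.
Since $k_i$ is an integer, $\varphi(x_i)$ is rational too.
Any algebraic conjugate $x_j$ of $x_i$ therefore has $\varphi(x_j)=\varphi(x_i)$, which forces $x_j=\pm x_i$.
\end{proof}

Write $m=2\ell+\varepsilon$ with $\varepsilon\in\{0,1\}$, and set
\begin{equation*}
	b=\varepsilon+\frac12,\quad h=d+2\ell+2\varepsilon-2.
\end{equation*}
Let $t_1,\dots,t_\ell\in(0,1)$ be the squares of the positive zeros of $G$.
Now $G$ is a scalar multiple of $x^\varepsilon\,{}_2F_1(-\ell,\frac h2;b;x^2)$ \cite[\S 4.7]{Szego}, so that
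\begin{equation}\label{f}
	\prod_{i=1}^\ell\Bigl(T-\frac{1}{t_i}\Bigr)=\sum_{r=0}^\ell(-1)^ru_rT^{\ell-r},
	\quad\text{where}\quad u_r=\binom{\ell}{r}\prod_{j=0}^{r-1}\frac{h+2j}{2b+2j}.
\end{equation}

Evaluating $G''/G'$ at $\sqrt{t_i}$, once from \eqref{ODE} and once from $G=x^\varepsilon\prod_j(x^2-t_j)$, we obtain the equations of Stieltjes:
\begin{equation}\label{Stieltjes t}
	\frac{b}{t_i}+\sum_{j\ne i}\frac{2}{t_i-t_j}=\frac{d-1}{2(1-t_i)} \quad (1\leqslant i\leqslant\ell).
\end{equation}
We change variables according to the parity of $d$:
\begin{align*}
	s_i&=1-t_i, & a&=\frac{d-1}{2} && (d\text{ odd}), \\
	s_i&=\frac{1}{1-t_i}, & a&=2-2\ell-b-\frac{d-1}{2} && (d\text{ even}).
\end{align*}
In both cases $a$ is an \emph{integer}, and \eqref{Stieltjes t} becomes
\begin{equation}\label{Stieltjes s}
	\frac{a}{s_i}+\sum_{j\ne i}\frac{2}{s_i-s_j}=\frac{b}{1-s_i} \quad (1\leqslant i\leqslant\ell).
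\end{equation}
For odd $d$ this is immediate.
For even $d$, substitute
\begin{equation*}
	\frac{1}{t_i-t_j}=\frac{s_i^2}{s_i-s_j}-s_i,\quad \frac{1}{t_i}=\frac{s_i^2}{s_i-1}-s_i
\end{equation*}
in \eqref{Stieltjes t} and divide by $s_i^2$.

\section{Discussions: the prime $2$}\label{sec: 2}

In this section $v$ is the $2$-adic valuation on $\mathbb{Q}$, and congruences are between rational numbers with odd denominators.

\begin{lem}\label{five}
Let $a\in\mathbb{Z}$ and $b\in\mathbb{Z}+\frac12$.
If distinct numbers $s_1,\dots,s_\ell\in\mathbb{Q}\setminus\{0,1\}$ satisfy \eqref{Stieltjes s}, then $\ell\leqslant 5$.
\end{lem}

\begin{proof}
Let $g(s)=\prod_i(s-s_i)=\sum_jg_js^j$.
The polynomial
\begin{equation*}
	s(1-s)g''+(a-(a+b)s)g'+\ell(\ell+a+b-1)g
\end{equation*}
has degree less than $\ell$, and by \eqref{Stieltjes s} it vanishes at every $s_i$.
So it is zero, which means that $(j+1)(j+a)g_{j+1}=(j-\ell)(j+\ell+a+b-1)g_j$ for all $j$.
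Thus
\begin{equation*}
	g_{\ell-r}=(-1)^r\binom{\ell}{r}\prod_{j=\ell-r}^{\ell-1}\frac{j+a}{j+\ell+a+b-1}.
\end{equation*}
Each denominator has valuation $-1$, so $v(g_{\ell-r})\geqslant r$.
Hence the numbers $z_i=s_i/2$ are the roots of a monic polynomial with $2$-integral coefficients, and $v(z_i)\geqslant 0$.
Multiplying \eqref{Stieltjes s} by $s_i$ gives
\begin{equation}\label{E}
	a+\sum_{j\ne i}\frac{2z_i}{z_i-z_j}=\frac{2bz_i}{1-2z_i}.
\end{equation}
Since $2b$ is odd, the right-hand side has valuation $v(z_i)$.
We call $v(z_i)$ the \emph{level} of $z_i$.

We claim that
\begin{equation}\label{separation}
	v(z_i-z_j)=v(z_i)+1 \quad\text{whenever $i\ne j$ and $v(z_i)=v(z_j)$}.
\end{equation}
Among all such pairs, choose one for which $\delta=v(z_i-z_j)-v(z_i)\geqslant 1$ is largest, and suppose that $\delta\geqslant 2$.
Every other $z_l$ has $v(z_i-z_l)<v(z_i-z_j)$.
Indeed, otherwise $z_i,z_j,z_l$ would have the same level and be congruent modulo $2^{v(z_i)+\delta}$, so two of them would be congruent modulo $2^{v(z_i)+\delta+1}$, contrary to the choice of $\delta$.
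It follows that the term $2z_i/(z_i-z_j)$, whose valuation is $1-\delta<0$, has smaller valuation than every other term on either side of \eqref{E}.
This is impossible, and \eqref{separation} follows.

There are only two odd residues modulo $4$.
So by \eqref{separation} each occupied level holds either a single $z_i$ or a pair, and a pair $z,z'$ on level $\nu$ satisfies $v(z+z')\geqslant\nu+2$.
Moreover,
\begin{equation}\label{terms}
	\frac{2z_i}{z_i-z_j}\equiv
	\begin{cases}
	0 \pmod 4 & \text{if } v(z_j)<v(z_i), \\
	1 \pmod 2 & \text{if } v(z_j)=v(z_i), \\
	2 \pmod 4 & \text{if } v(z_j)>v(z_i).
	\end{cases}
\end{equation}
Let $n_\nu$ be the number of $z_j$ of level greater than $\nu$.
If level $\nu$ holds a single element, then \eqref{E} and \eqref{terms} give
\begin{equation}\label{single}
	a\text{ is odd if }\nu=0,\quad a\text{ is even if }\nu\geqslant 1,\quad 4\mid a+2n_\nu\text{ if }\nu\geqslant 2.
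\end{equation}

Suppose next that level $\nu$ holds a pair $z,z'$.
Put $\sigma=z+z'$ and $\pi=zz'$, so that $v(\sigma)\geqslant\nu+2$ and $v(\pi)=2\nu$.
We add the equations \eqref{E} for $z$ and $z'$.
The two terms involving only $z$ and $z'$ have sum $2$.
Each remaining $z_l$ contributes
\begin{equation*}
	\frac{2z}{z-z_l}+\frac{2z'}{z'-z_l}=\frac{4\pi-2\sigma z_l}{(z-z_l)(z'-z_l)}=4+\frac{2\sigma z_l-4z_l^2}{(z-z_l)(z'-z_l)}.
\end{equation*}
If $v(z_l)<\nu$, the middle expression shows that this is $\equiv 0\pmod{16}$.
If $v(z_l)>\nu$, the last expression shows that it is $\equiv 4\pmod{16}$.
The right-hand sides add up to $2b(\sigma-4\pi)/((1-2z)(1-2z'))$, which has valuation at least $\nu+2$.
Therefore
\begin{equation}\label{pair}
	2a+2+4n_\nu\equiv 0\pmod{2^{\min\{\nu+2,\,4\}}}.
\end{equation}
In particular $a$ is odd.
The left-hand side of \eqref{E} for $z$ is then even by \eqref{terms}, so $\nu\geqslant 1$.

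Assume that $a$ is even.
Then there are no pairs, and level $0$ is empty by \eqref{single}.
If two levels $\nu\geqslant 2$ were occupied, the two highest would have $n_\nu=0$ and $n_\nu=1$, contradicting \eqref{single}.
Hence $\ell\leqslant 2$.

Assume that $a$ is odd.
Then level $0$ holds at most one element, and by \eqref{single} every other occupied level holds a pair.
If two levels $\nu\geqslant 2$ were occupied, the two highest would have $n_\nu=0$ and $n_\nu=2$, contradicting \eqref{pair}.
Hence $\ell\leqslant 1+2+2=5$.
\end{proof}

\section{Discussions: the prime $3$}\label{sec: 3}

Lemma \ref{five} leaves the case $m=11$, in which $\ell=5$, $b=\frac32$ and $h=d+10$.
We treat it with Newton polygons, which were also used in \cite{BKN} for smaller $m$.
In this section $v$ is the $3$-adic valuation.

For any integer $h$, let $f_h(T)$ be the right-hand side of \eqref{f} with $\ell=5$ and $b=\frac32$.
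Its coefficients are given by $u_0=1$ and
\begin{gather*}
	u_1=\frac{5h}{3},\quad u_2=\frac{2h(h+2)}{3},\quad u_3=\frac{2h(h+2)(h+4)}{21}, \\
	u_4=\frac{h(h+2)(h+4)(h+6)}{3^3\cdot 7},\quad u_5=\frac{h(h+2)(h+4)(h+6)(h+8)}{3^3\cdot 5\cdot 7\cdot 11}.
\end{gather*}
Pfaff's transformation of ${}_2F_1$ gives
\begin{equation}\label{symmetry}
	f_h(1-T)=-f_{3-h}(T).
\end{equation}
By the formula for the discriminant of a Jacobi polynomial \cite[(6.71.5)]{Szego}, the polynomial \eqref{f} has discriminant
\begin{equation*}
	\prod_{j=1}^{\ell}\frac{j^j\,(\frac h2+\ell-j)^{j-1}(\frac h2-b-\ell+j)^{j-1}}{(b+j-1)^{2\ell-1-j}}.
\end{equation*}
For $f_h$ with $h\geqslant 13$ or $h\leqslant -10$, this is a nonzero rational square times
\begin{equation}\label{disc}
	3(h+2)(h+6)(h-5)(h-9).
\end{equation}

\begin{lem}\label{eleven}
If $h\geqslant 13$ or $h\leqslant -10$, then $f_h$ does not split into linear factors over $\mathbb{Q}$.
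\end{lem}

\begin{proof}
Suppose that it does.
The Newton polygon of $f_h$ is the lower convex hull of the points $P_r=(r,v(u_r))$ $(0\leqslant r\leqslant 5)$.
It has the following two properties.
\begin{enumerate}
\item[(a)] Every side has integral slope.
\item[(b)] If a side begins at $P_r$ and has horizontal length $4$ or $5$, then it contains $P_{r+1}$ or $P_{r+2}$.
\end{enumerate}
Property (a) holds because the slopes are the valuations of the roots.
For (b), let $n$ be the length of the side.
Its residual polynomial is, up to a scalar, a product of $n$ factors $T\pm 1$ over $\mathbb{F}_3$.
The squares of its roots have sum $n\ne 0$ in $\mathbb{F}_3$, so the coefficients of $T^{n-1}$ and $T^{n-2}$ cannot both vanish.

By \eqref{symmetry} we may replace $h$ by $3-h$.
So it suffices to consider $h\equiv 6\pmod 9$, $h\equiv 0\pmod 9$ and $h\equiv 1\pmod 3$.
Write $\bm{v}=(v(u_1),\dots,v(u_5))$.

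If $h\equiv 6\pmod 9$, then $\bm{v}=(0,0,0,-1,-1)$.
The side $P_0P_4$ has slope $-\frac14$, contrary to (a).

If $h\equiv 0\pmod 9$, put $e=v(h)\geqslant 2$.
Then $\bm{v}=(e-1,e-1,e-1,e-2,e-2)$.
The only side is $P_0P_5$, and $P_1,P_2$ lie strictly above it, contrary to (b).

If $h\equiv 1\pmod 3$, put $e=v(h+2)$ and $e'=v(h+8)$.
Both are positive, and $e'=1$ when $e\geqslant 2$.
We have
\begin{equation*}
	\bm{v}=(-1,\ e-1,\ e-1,\ e-3,\ e+e'-3).
\end{equation*}
The number \eqref{disc} is a square of valuation $e+1$, so $e$ is odd.
For $e=1$ or $3$, the segment $P_1P_4$ is a side of slope $\frac{e-2}{3}$, contrary to (a).
For $e\geqslant 5$, the segment $P_1P_5$ is a side of slope $\frac{e-1}{4}$, and $P_2,P_3$ lie strictly above it, contrary to (b).
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S^{d-1}$ contains an $m$-stiff configuration.
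By Lemma \ref{rational} the $t_i$ are rational.
So the $s_i$ are distinct rational numbers, different from $0$ and $1$, which satisfy \eqref{Stieltjes s}.
Lemma \ref{five} gives $\ell\leqslant 5$, that is, $m\leqslant 11$.
If $m=11$, then $f_{d+10}$ has the five rational roots $1/t_i$, which Lemma \ref{eleven} forbids.
Hence $m\leqslant 10$, and the second assertion follows from Theorem \ref{small m}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{covering}]
Suppose that $X$ is a $t$-design and that $\bm{y}\cdot\bm{n}\leqslant\xi_t$ for some $\bm{n}\in S^{d-1}$ and all $\bm{y}\in X$.
Write $\xi=\xi_t$.

Let $t=2m-1$.
The polynomial $G(x)^2/(\xi-x)$ has degree $t$, is nonnegative for $x\leqslant\xi$, and has integral zero by orthogonality.
By \eqref{moments}, every $\bm{y}\cdot\bm{n}$ is a zero of $G$.
Thus $X$ is $m$-stiff, and $t\leqslant 9$ by Theorem \ref{main}.

Let $t=2m$, and let $K$ be the reproducing kernel of the polynomials of degree at most $m$ in $L^2(\mu)$.
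Then $R(x)=K(x,-1)$ is the orthogonal polynomial of degree $m$ for $(1+x)\,d\mu$.
The same argument, applied to $(1+x)R(x)^2/(\xi-x)$, shows that every $\bm{y}\cdot\bm{n}$ is either $-1$ or a zero of $R$.
Taking $f=R$ in \eqref{moments}, we see that $-\bm{n}\in X$ and
\begin{equation*}
	|X|=K(-1,-1)=\binom{d+m-1}{m}+\binom{d+m-2}{m-1}.
\end{equation*}
Thus $X$ is tight, and $t\leqslant 4$ by \cite{BD1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Euclidean}]
Let $(Y,w)$ be a tight Euclidean $(2m+1)$-design on $S_1\cup S_2$.
By Theorem \ref{main}, it is enough to show that $Y\cap S_1$ is $m$-stiff after rescaling.

Choose one point from each antipodal pair of $Y$.
Evaluate an orthonormal basis of $\mathcal{P}$ at these points, multiplying the row of $\bm{y}$ by $\sqrt{2w(\bm{y})}$.
The resulting matrix is square with orthonormal columns, so its rows are orthonormal as well.
In terms of the reproducing kernel $K$ of $\mathcal{P}$, this says that for $\bm{y},\bm{y}'\in Y$,
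\begin{equation*}
	K(\bm{y},\bm{y})=\frac{1}{2w(\bm{y})},\qquad K(\bm{y},\bm{y}')=0\quad(\bm{y}'\ne\pm\bm{y}).
\end{equation*}
As $K$ is invariant under rotations, $w$ is constant on each sphere.
If $f$ is harmonic and homogeneous with $1\leqslant\deg f\leqslant 2m-1$, then the weighted sums of $f$ and $|\bm{y}|^2f$ over $Y$ both vanish.
The radii are distinct, so $f$ has sum zero over $Y\cap S_1$.
Hence $Y\cap S_1$ is a $(2m-1)$-design after rescaling.

Let $\mathcal{H}_l$ be the space of harmonic homogeneous polynomials of degree $l$.
Then $\mathcal{P}$ is the orthogonal sum of $\mathcal{H}_m$ and the spaces $\mathcal{H}_l+|\bm{y}|^2\mathcal{H}_l$ for $l=m-2,m-4,\dots$.
Each of the latter is spanned by functions supported on only one of the two spheres, so its kernel vanishes on $S_1\times S_2$.
By the addition formula, the restriction of $K$ to $S_1\times S_2$ is therefore a nonzero multiple of $G_m(\cos\theta)$, where $\theta$ is the angle between the two arguments.
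Fixing $\bm{y}'\in Y\cap S_2$, we conclude that $Y\cap S_1$ lies on $m$ hyperplanes perpendicular to $\bm{y}'$.
\end{proof}

\end{document}
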